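\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\low}{\operatorname{low}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Spectral Estimates for Operators on Delone Sets]{Spectral Estimates and Periodic Approximation for Operators on Delone Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a family of Delone sets and consider a Hamiltonian acting on $\ell^2(D)$ for each $D\in\Omega$. We prove that its spectrum is a Lipschitz function of $\Omega$, and that this estimate is optimal for every pair of families. This answers a question of Beckus. The result allows infinite local complexity and hopping of infinite range, and it holds in every connected Lie group. We apply it to show that the spectra of local Hamiltonians on the Ammann--Beenker tiling are approximated by those on periodic tilings of period $L$ with error $O(1/L)$. We also determine which of de Bruijn's $2m$-fold families of rhombus tilings, $m\geq4$, admit periodic approximation without spectral pollution: exactly the $8$-fold and the $12$-fold ones.
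\end{abstract}

\maketitle

\section{Introduction}

A Delone set $D\subset\R^n$ describes the positions of the atoms in a solid, and a tight-binding Hamiltonian for this solid is a matrix acting on $\ell^2(D)$. Its spectrum can rarely be computed directly, so one replaces $D$ by a simpler set, preferably a periodic one, and asks how far the spectrum has moved. Beckus, Bellissard, and De Nittis \cite{BBdN} used groupoid C$^*$-algebras to prove that the spectrum depends continuously on the hull of $D$. Their method gives no rate of convergence.

What is known about rates depends on which part of the model is allowed to vary. There are three cases:
\begin{enumerate}
\item The point set is a fixed lattice and only a colouring of it varies. Beckus, Bellissard, and Cornean \cite{BBC} proved that the spectrum is then Lipschitz in the subshift.
\item The operators act on a fixed group of strict polynomial growth and their coefficients come from a Lipschitz dynamical system. Extending work of Avron, van Mouche, and Simon \cite{AMS}, Beckus and Takase \cite{BT} proved a $\frac12$-H\"older estimate, which becomes a Lipschitz estimate for locally constant coefficients.
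\item The point set itself varies.
\end{enumerate}
In the first two cases all the operators act on one Hilbert space. In the third they do not. In the outlook of \cite{Beckus}, Beckus calls it a central open question whether the estimates of \cite{BBC,BT} extend to this case. He proposes that such estimates be used to revisit the periodic approximation of the octagonal, or Ammann--Beenker, tiling.

The closest earlier results concern the recovery of a spectrum from local patches. They are due to Chandler-Wilde, Chonchaiya, and Lindner \cite{CCL} on $\Z$, to Hege, Moscolari, and Teufel \cite{HMT} for operators of finite local complexity, and to Wittig \cite{Wittig} for operators of finite range on doubling spaces. Our localization step, Lemma \ref{localize}, is the standard commutator argument of this literature; see also \cite{SW}. What has to be added is a comparison of patches that agree only approximately and lie in different spaces.

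In this paper we answer Beckus's question for Delone sets and carry out the application he proposes. The ambient space may be $\R^n$, any group of strict polynomial growth, or any connected Lie group. We do not treat abstract groupoids that have no ambient space. Definitions and the known facts about tilings that we need are collected in Section \ref{prelim}.

In Section \ref{compare}, we transplant approximate eigenvectors from one point set to another and obtain our main inequality, Theorem \ref{main}. It compares resolvent norms, so the operators need not be normal. In Section \ref{estimates}, we deduce the Lipschitz and the $\frac12$-H\"older estimates for Delone sets, and we show that the Lipschitz estimate can be reversed.

In Section \ref{approx}, we turn to the $8$-fold and $12$-fold tilings. We use a one-parameter deformation of these tilings that goes back to Beenker \cite{Beenker} and Burkov \cite{Burkov} in the $8$-fold case. B\'edaride and Fernique \cite{BF2} used it to show that $4p$-fold tilings have no weak local rules. Periodic octagonal approximants are also well known \cite{DMO,Beckus}. We prove that a rational parameter $p/q$ preserves all patches of radius proportional to $q$, and this gives the rate of spectral convergence.

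Finally, in Section \ref{others}, we prove that no other $2m$-fold family with $m\ge4$ can be approximated in this way. For odd $m$ this follows from the known weak local rules \cite{Socolar,BF1}. For even $m\geq8$ there are no such rules, and the obstruction is arithmetic.

\section{Preliminaries}\label{prelim}

\subsection{Configurations and Kernels}

Let $(X,d)$ be a metric space, with closed balls $B(c,R)$. Fix $\rho\in(0,1]$ and a metric space of \emph{marks}. A \emph{configuration} $\omega$ is a nonempty countable set $D_\omega\subset X$ whose distinct points are at least $\rho$ apart, together with a mark $a_\omega(x)$ for each $x\in D_\omega$. It is a (marked) Delone set if, for some $\rho_1$, every ball of radius $\rho_1$ meets $D_\omega$. All families of configurations are assumed to be nonempty.

Let $R\geq1$ and $0\leq\eta\leq\rho/4$. Two configurations are \emph{$(R,\eta)$-close at $c\in X$} if every point $x\in B(c,R)$ of either one has a \emph{partner} $x'$ in the other. This means that $d(x,x')\leq\eta$ and that the marks of $x$ and $x'$ are within $\eta$ of each other. Partners are unique, and distinct points have distinct partners.

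For families $\Omega$ and $\Omega'$, we write $\Omega\prec_{R,\eta}\Omega'$ if, for all $\omega\in\Omega$ and $c\in X$, some $\omega'\in\Omega'$ is $(R,\eta)$-close to $\omega$ at $c$. We set
\[
\delta(\Omega,\Omega')=\inf\{\varepsilon\in(0,\rho/4]:\ \Omega\prec_{1/\varepsilon,\varepsilon}\Omega'\text{ and }\Omega'\prec_{1/\varepsilon,\varepsilon}\Omega\},
\]
with $\inf\emptyset=\rho/4$. For translation-invariant families in $\R^n$ it is enough to consider $c=0$. In that case $\delta$ is the Hausdorff distance associated with the usual local metric on Delone sets, truncated at $\rho/4$.

A \emph{kernel} $K$ assigns a matrix $(K_\omega(x,y))_{x,y\in D_\omega}$ to each configuration under consideration. Let $u:[0,\infty)\to[0,\infty)$ and $M$ satisfy
\begin{equation}\label{moment}
\sum_{x\in D_\omega}\bigl(1+d(x,y)\bigr)\,u\bigl(d(x,y)\bigr)\leq M\qquad\text{for all }\omega\text{ and all }y\in D_\omega.
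\end{equation}
We call $K$ a \emph{Lipschitz kernel with constant $M$} if the following hold for such a $u$:
\begin{itemize}
\item[(K1)] $|K_\omega(x,y)|\leq u(d(x,y))$.
\item[(K2)] If $\omega$ and $\omega'$ are $(R,\eta)$-close at $y\in D_\omega$, and $x\in D_\omega$ satisfies $d(x,y)\leq R/2$, then $|K_\omega(x,y)-K_{\omega'}(x',y')|$ and $|K_\omega(y,x)-K_{\omega'}(y',x')|$ are at most $(\eta+1/R)\,u(d(x,y))$.
\end{itemize}
By the Schur test, a matrix over $D_\omega$ whose entries are bounded in modulus by $(1+d(x,y))u(d(x,y))$ has norm at most $M$. In particular, $K_\omega$ defines an operator $H_\omega$ on $\ell^2(D_\omega)$ with $\|H_\omega\|\leq M$. We put
\[
H_\Omega=\bigoplus_{\omega\in\Omega}H_\omega,\qquad \mu_\Omega(z)=\|(H_\Omega-z)^{-1}\|^{-1},
\]
where $\mu_\Omega(z)=0$ for $z\in\sigma(H_\Omega)$. Suppose that $\Omega$ is a Delone dynamical system and that $K$ is translation covariant. Then the $H_\omega$ are the orbit representations of one element of the reduced C$^*$-algebra of the transversal groupoid, and $\sigma(H_\Omega)$ is the spectrum of that element.

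Write $\low(A)=\inf_{\|\psi\|=1}\|A\psi\|$. The lower norm of a direct sum is the infimum of the lower norms of the summands, so
\begin{equation}\label{mu}
\mu_\Omega(z)=\inf_{\omega\in\Omega}\min\{\low(H_\omega-z),\ \low(H_\omega^*-\bar z)\}.
\end{equation}
Since $|\mu_\Omega(z)-|z||\leq M$, we always have
\begin{equation}\label{trivial}
|\mu_\Omega(z)-\mu_{\Omega'}(z)|\leq2M.
\end{equation}
If the operators are normal, then $\mu_\Omega(z)$ is the distance from $z$ to $\sigma(H_\Omega)$. The Hausdorff distance $d_H$ of the spectra is then
\begin{equation}\label{normal}
d_H\bigl(\sigma(H_\Omega),\sigma(H_{\Omega'})\bigr)=\sup_{z\in\C}|\mu_\Omega(z)-\mu_{\Omega'}(z)|.
\end{equation}

\subsection{Cutoff Functions}

We say that $X$ has \emph{linear cutoffs} with constant $\kappa\geq4$ if, for every $r\geq\kappa$, there are functions $\phi_i:X\to[0,1]$, each supported in a ball of radius $r$, such that
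\begin{equation}\label{cutoff}
\sum_i\phi_i^2=1,\qquad\Bigl(\sum_i|\phi_i(x)-\phi_i(y)|^2\Bigr)^{1/2}\leq\frac{\kappa}{r}\,d(x,y).
\end{equation}
The following lemma is standard. Its hypothesis says that $X$ has finite asymptotic Assouad--Nagata dimension.

\begin{lemma}\label{AN}
Suppose there are $N$, $\lambda$, and $s_0$ with the following property. For each $s\geq s_0$, the space $X$ has a cover by sets of diameter at most $\lambda s$ such that every ball of radius $s$ meets at most $N$ of them. Then $X$ has linear cutoffs.
\end{lemma}

\begin{proof}
Let $\{U_i\}$ be such a cover for $s=r/(\lambda+1)$, and put $\psi_i(x)=\max\{0,s-d(x,U_i)\}$. The vector $\psi(x)=(\psi_i(x))_i$ has at most $N$ nonzero entries, and its $\ell^2$-norm is at least $s$. Moreover, $\|\psi(x)-\psi(y)\|\leq\sqrt{2N}\,d(x,y)$. Hence $\phi_i=\psi_i/\|\psi\|$ satisfies (\ref{cutoff}) as soon as $\kappa\geq(\lambda+1)\max\{s_0,2\sqrt{2N}\}$.
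\end{proof}

The hypothesis holds in $\R^n$ and in every group of strict polynomial growth: take the balls of radius $s$ about a maximal $s$-separated set and compare volumes. By a theorem of Higes and Peng \cite{HP}, it also holds in every connected Lie group with a left-invariant Riemannian metric. From now on, $X$ has linear cutoffs with constant $\kappa$.

\subsection{Multigrid Tilings}

Fix $m\geq4$, and let $v_j=(\cos(\pi j/m),\sin(\pi j/m))$ for $j\in\Z$, so that $v_{j+m}=-v_j$. A \emph{rhombus tiling} is an edge-to-edge tiling of $\R^2$ by translates of the rhombi spanned by $v_i$ and $v_j$, $0\leq i<j<m$. It is \emph{periodic} if it is invariant under a lattice of translations.

We regard a rhombus tiling as a configuration with $\rho=\sin(\pi/m)$. Its points are the vertices, and each vertex is marked by the set of edge vectors leaving it. The \emph{$r$-patch} at a vertex $y$ is the set of marked vertices in $B(y,r)$, translated by $-y$.

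\begin{theorem}{\rm\cite{deB,GR}}\label{grid}
For $0\leq j<m$, let $s_j>0$ and $\gamma_j\in\R$. Suppose that the grid of lines $\langle x,v_j\rangle=s_jk+\gamma_j$, $k\in\Z$, is \emph{regular}, meaning that no point lies on three of the lines. Give each component of the complement the height $h\in\Z^m$ defined by $h_j=\lfloor(\langle x,v_j\rangle-\gamma_j)/s_j\rfloor$. Then the points $\sum_jh_jv_j$ are the distinct vertices of a rhombus tiling. Its edges correspond to pairs of adjacent components, and its tiles correspond to the crossing points of the lines.
\end{theorem}

Each component is an intersection of $m$ open strips. By convexity, two components are adjacent exactly when their heights differ by a standard basis vector.

Let $\T_m$ be the family of all translates of the tilings obtained with $s_0=\dots=s_{m-1}=1$. We call $\T_m$ the \emph{$2m$-fold family}, and we call a patch \emph{legal} if it occurs in a member of $\T_m$. The family $\T_5$ contains Penrose tilings, and $\T_4$ consists of Ammann--Beenker tilings. The latter are generated by a primitive substitution, which has the following consequence.

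\begin{theorem}{\rm\cite{Beenker,BG,Solomyak}}\label{LR}
There is a constant $C_0$ such that, for $m=4$ and all $r\geq1$, every legal $C_0r$-patch contains a translate of every legal $r$-patch.
\end{theorem}

A \emph{pattern kernel} is a kernel, defined on all rhombus tilings, with the following property for some $r_1\geq1$. The entry $K_T(x,y)$ vanishes when $|x-y|>r_1$, and otherwise it depends only on $x-y$ and on the $r_1$-patch of $T$ at $y$. Graph Laplacians with locally determined potentials are examples. A pattern kernel satisfies (K1), and it satisfies (K2) for $\eta=0$, with $u=4r_1\sup|K|$ on $[0,r_1]$ and $u=0$ elsewhere. Indeed, the two differences in (K2) vanish when $R\geq2r_1$, and they are at most $2\sup|K|$ otherwise.

\section{Comparing Operators on Different Point Sets}\label{compare}

We first replace an approximate eigenvector by one that is supported in a ball.

\begin{lemma}\label{localize}
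Suppose that $K$ satisfies {\rm(K1)}. Let $r\geq\kappa$, $z\in\C$, and let $\psi\in\ell^2(D_\omega)$ be a unit vector. Then there is a unit vector $\xi\in\ell^2(D_\omega)$, supported in a ball of radius $r$, such that
\[
\|(H_\omega-z)\xi\|\leq\|(H_\omega-z)\psi\|+\kappa M/r.
\]
\end{lemma}

\begin{proof}
Let $\phi_i$ be as in (\ref{cutoff}), and write $H=H_\omega$. We have
\[
([H,\phi_i]\psi)(x)=\sum_yK_\omega(x,y)\bigl(\phi_i(y)-\phi_i(x)\bigr)\psi(y).
\]
By Minkowski's inequality,
\[
\Bigl(\sum_i|([H,\phi_i]\psi)(x)|^2\Bigr)^{1/2}\leq\frac\kappa r\sum_yd(x,y)\,u(d(x,y))\,|\psi(y)|.
\]
The Schur test now gives $\sum_i\|[H,\phi_i]\psi\|^2\leq(\kappa M/r)^2$. Since $(H-z)\phi_i\psi=\phi_i(H-z)\psi+[H,\phi_i]\psi$, it follows that
\[
\Bigl(\sum_i\|(H-z)\phi_i\psi\|^2\Bigr)^{1/2}\leq\|(H-z)\psi\|+\kappa M/r.
\]
On the other hand, $\sum_i\|\phi_i\psi\|^2=1$. Hence $\xi=\phi_i\psi/\|\phi_i\psi\|$ has the required property for some $i$.
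\end{proof}

We now move such a vector to another point set. There need be no useful bijection between the two sets, and the partner map is only used on a ball.

\begin{lemma}\label{transplant}
Let $r\geq1$, and suppose that $\omega$ and $\omega'$ are $(4r,\eta)$-close at $c$. Suppose that $K$ satisfies {\rm(K1)}, and {\rm(K2)} for this $\eta$. If $\xi\in\ell^2(D_\omega)$ is a unit vector supported in $B(c,r)$, then for all $z\in\C$,
\[
\low(H_{\omega'}-z)\leq\|(H_\omega-z)\xi\|+M(\eta+4/r).
\]
\end{lemma}

\begin{proof}
Let $S=D_\omega\cap B(c,r)$ and $S_1=D_\omega\cap B(c,2r)$, and write $e_x$ for the standard basis vectors. Define $J:\ell^2(D_\omega)\to\ell^2(D_{\omega'})$ by $Je_x=e_{x'}$ for $x\in S_1$ and $Je_x=0$ otherwise. Then $\|J\|\leq1$ and $\|J\xi\|=1$.

For $y\in S$, let $N_y=D_\omega\cap B(y,r)$. This is a subset of $S_1$, and we let $N_y'$ be its set of partners. Then
\begin{align*}
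(H_{\omega'}J-JH_\omega)e_y={}&\sum_{x\in N_y}\bigl(K_{\omega'}(x',y')-K_\omega(x,y)\bigr)e_{x'}\\
&+\sum_{w\in D_{\omega'}\setminus N_y'}K_{\omega'}(w,y')e_w-\sum_{x\in S_1\setminus N_y}K_\omega(x,y)e_{x'}.
\end{align*}
The three sums define operators $E_1$, $E_2$, and $E_3$ on $\ell^2(S)$. We estimate each of them by the Schur test, identifying points with their partners where necessary.

The two configurations are $(3r,\eta)$-close at each $y\in S$. Therefore (K2) gives $\|E_1\|\leq(\eta+1/(3r))M$.

Suppose that $w\in D_{\omega'}$ and $d(w,y')\leq r-\frac12$. Then $w\in B(c,4r)$, so $w$ has a partner $x\in D_\omega$. This partner satisfies $d(x,y)\leq r-\frac12+2\eta\leq r$, and so $w\in N_y'$. Hence every $w$ in the second sum satisfies $d(w,y')\geq r/2$, and
\[
|K_{\omega'}(w,y')|\leq(2/r)\,d(w,y')\,u(d(w,y')).
\]
This gives $\|E_2\|\leq2M/r$. In the third sum $d(x,y)>r$, so in the same way $\|E_3\|\leq M/r$.

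Finally, $(H_{\omega'}-z)J\xi=J(H_\omega-z)\xi+(E_1+E_2-E_3)\xi$, and the lemma follows.
\end{proof}

\begin{theorem}\label{main}
Suppose that $\Omega\prec_{R,\eta}\Omega'$, and that $K$ satisfies {\rm(K1)}, and {\rm(K2)} for this $\eta$. Then
\[
\mu_{\Omega'}(z)\leq\mu_\Omega(z)+M\Bigl(\eta+\frac{8\kappa}{R}\Bigr)\qquad\text{for all }z\in\C.
\]
\end{theorem}

\begin{proof}
If $R<4\kappa$, this follows from (\ref{trivial}). Otherwise let $r=R/4$. Given $\omega\in\Omega$ and a unit vector $\psi\in\ell^2(D_\omega)$, Lemma \ref{localize} provides a vector $\xi$ supported in some ball $B(c,r)$. Choose $\omega'\in\Omega'$ that is $(4r,\eta)$-close to $\omega$ at $c$. By Lemma \ref{transplant},
\[
\low(H_{\omega'}-z)\leq\|(H_\omega-z)\psi\|+M\bigl(\eta+(\kappa+4)/r\bigr).
\]
Here $(\kappa+4)/r\leq8\kappa/R$, because $\kappa\geq4$. The adjoint kernel satisfies the same hypotheses, so the same inequality holds for the adjoints. Take infima and use (\ref{mu}).
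\end{proof}

\section{Lipschitz and H\"older Estimates}\label{estimates}

Our first consequence of Theorem \ref{main} extends the estimate of \cite{BBC} to Delone sets.

\begin{corollary}\label{lipschitz}
Let $K$ be a Lipschitz kernel with constant $M$. For all families $\Omega$ and $\Omega'$,
\[
\sup_{z\in\C}|\mu_\Omega(z)-\mu_{\Omega'}(z)|\leq8(\kappa+1/\rho)\,M\,\delta(\Omega,\Omega').
\]
If the operators are normal, then $d_H(\sigma(H_\Omega),\sigma(H_{\Omega'}))$ satisfies the same bound.
\end{corollary}

\begin{proof}
If $\delta(\Omega,\Omega')=\rho/4$, use (\ref{trivial}). Otherwise apply Theorem \ref{main} in both directions with $\eta=1/R=\varepsilon$, and let $\varepsilon$ decrease to $\delta(\Omega,\Omega')$. The last statement follows from (\ref{normal}).
\end{proof}

Next we extend the estimate of \cite{BT}. Let a group $G$ act transitively on $X$ by isometries, fix $o\in X$, and put $|g|=d(go,o)$. Let $G$ also act on a metric space $Z$, and let $\zeta\mapsto\omega_\zeta$ be an equivariant map from $Z$ to the configurations. We assume that there is a constant $b>0$ such that
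\begin{enumerate}
\item $d(g\zeta,g\zeta')\leq(1+b|g|)\,d(\zeta,\zeta')$ for all $g$, $\zeta$, and $\zeta'$;
\item $\omega_\zeta$ and $\omega_{\zeta'}$ are $(1,b\,d(\zeta,\zeta'))$-close at $o$ whenever $b\,d(\zeta,\zeta')\leq\rho/4$.
\end{enumerate}
For a discrete group, the setting of \cite{BT} is the case in which $D_{\omega_\zeta}=X=G$ and the mark at $x$ is $x^{-1}\zeta$.

\begin{corollary}\label{holder}
Let $Z_1$ and $Z_2$ be invariant subsets of $Z$, and let $\Omega_1$ and $\Omega_2$ be the corresponding families. If $K$ is a Lipschitz kernel with constant $M$, then
\[
\sup_{z\in\C}|\mu_{\Omega_1}(z)-\mu_{\Omega_2}(z)|\leq CM\,d_H(Z_1,Z_2)^{1/2},
\]
where $C$ depends only on $b$, $\rho$, and $\kappa$.
\end{corollary}

\begin{proof}
Let $\varepsilon>d_H(Z_1,Z_2)$, $R=\varepsilon^{-1/2}$, and $\eta=b(1+bR)\varepsilon$. By (\ref{trivial}), we may assume that $\varepsilon\leq1$ and $\eta\leq\rho/4$.

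Suppose that $d(\zeta,\zeta')<\varepsilon$ and $|g|\leq R$. Applying (1) and (2) to $g^{-1}\zeta$ and $g^{-1}\zeta'$ shows that $\omega_\zeta$ and $\omega_{\zeta'}$ are $(1,\eta)$-close at $go$. Hence they are $(R,\eta)$-close at $o$. By invariance and transitivity, $\Omega_1\prec_{R,\eta}\Omega_2$ and $\Omega_2\prec_{R,\eta}\Omega_1$. Since $\eta\leq b(1+b)\varepsilon^{1/2}$, Theorem \ref{main} completes the proof.
\end{proof}

We now show that Corollary \ref{lipschitz} cannot be improved for any pair of families of Delone sets.

\begin{theorem}\label{converse}
Suppose that every ball of radius $\rho_1$ meets every member of $\Omega\cup\Omega'$, and let $s_0=\min\{\rho/8,1/(2\rho_1)\}$. Then there is a real diagonal Lipschitz kernel with constant $4$ for which
\[
d_H\bigl(\sigma(H_\Omega),\sigma(H_{\Omega'})\bigr)\geq(4s_0/\rho)\,\delta(\Omega,\Omega').
\]
\end{theorem}

\begin{proof}
Let $V_\omega(y)$ be the infimum of all $\varepsilon\in(0,\rho/8]$ such that $\omega$ is $(1/\varepsilon,\varepsilon)$-close at $y$ to a member of $\Omega'$. If there is no such $\varepsilon$, let $V_\omega(y)=\rho/8$. We claim that
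\begin{equation}\label{Vlip}
|V_{\omega_1}(y)-V_{\omega_2}(y')|\leq\eta+4/R
\end{equation}
whenever $\omega_1$ and $\omega_2$ are $(R,\eta)$-close at $y\in D_{\omega_1}$.

We may assume that $\eta+4/R<\rho/8$. The two configurations are $(R-1,\eta)$-close at both $y$ and $y'$. We use only this, so it suffices to bound $V_{\omega_2}(y')$ from above. Let $\omega_0\in\Omega'$ be $(1/\varepsilon,\varepsilon)$-close to $\omega_1$ at $y$, where $\varepsilon\leq\rho/8$. Put $\varepsilon'=\varepsilon+\eta+4/R$. Then
\[
1/\varepsilon'\leq R/4\qquad\text{and}\qquad1/\varepsilon'\leq1/(\varepsilon+\eta)\leq1/\varepsilon-2\eta.
\]
These inequalities allow us to take partners twice, through $\omega_1$, starting from any point of $\omega_0$ or $\omega_2$ in $B(y',1/\varepsilon')$. Hence $\omega_0$ and $\omega_2$ are $(1/\varepsilon',\varepsilon')$-close at $y'$. Thus $V_{\omega_2}(y')\leq\varepsilon'$, and (\ref{Vlip}) follows.

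By (\ref{Vlip}), $V$ is a diagonal Lipschitz kernel, with $u(0)=4$ and $u=0$ elsewhere. It vanishes on $\Omega'$. The distance between the two spectra is therefore the supremum $s$ of $V$ over $\Omega$. If $s<\varepsilon<s_0$, then $\Omega\prec_{1/\varepsilon-\rho_1,\varepsilon}\Omega'$, and hence $\Omega\prec_{1/(2\varepsilon),2\varepsilon}\Omega'$.

Repeat the construction with $\Omega$ and $\Omega'$ interchanged, and keep the kernel that gives the larger value of $s$. If $s<s_0$, then $\delta(\Omega,\Omega')\leq2s\leq\rho s/(4s_0)$. Otherwise $\delta(\Omega,\Omega')\leq\rho/4\leq\rho s/(4s_0)$.
\end{proof}

\begin{example}
Let $X=\R^n$ and $\alpha>0$. Let $f$ be a differentiable function with $|f(s)|+|f'(s)|\leq C(1+s)^{-n-1-\alpha}$, and let $W$ be a bounded Lipschitz function on the marks. Put
\[
(H_\omega\psi)(x)=\sum_{y\in D_\omega\setminus\{x\}}f(|x-y|)\psi(y)+W(a_\omega(x))\psi(x).
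\]
Passing to partners changes each distance by at most $2\eta$. So this is a Lipschitz kernel on the class of all configurations, with $u$ a multiple of $(1+s)^{-n-1-\alpha}$. No assumption of finite local complexity is involved.
\end{example}

\begin{example}
In $\R^n$, let $K_\omega(x,y)=k(\omega-y,\,x-y)$. Suppose that $k$ is bounded, has bounded support in the second variable, and is Lipschitz with respect to the local metric and the Euclidean metric. If $\omega$ and $\omega'$ are $(R,\eta)$-close at $y$ and $|x-y|\leq R/2$, then the local distance between $\omega-x$ and $\omega'-x'$ is $O(\eta+1/R)$. Hence $K$ is a Lipschitz kernel. Thus Corollary \ref{lipschitz} applies to all compactly supported Lipschitz functions on the transversal groupoid.
\end{example}

\section{Periodic Approximation of the $8$-fold and $12$-fold Tilings}\label{approx}

Throughout this section $m\in\{4,6\}$ and $\tau=2\cos(\pi/m)$, so that $\tau=\sqrt2$ or $\tau=\sqrt3$. Put $\alpha_j=v_j$ for even $j$, and $\alpha_j=v_{j-1}+v_{j+1}=\tau v_j$ for odd $j$. All the $\alpha_j$ lie in the lattice $\Lambda=\Z v_0+\Z v_2$.

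For $t\in[1,2]$, let $w_j=1$ for even $j$ and $w_j=t$ for odd $j$. For $b\in\R^m$, consider the grid
\begin{equation}\label{tgrid}
\langle x,\alpha_j\rangle=w_jk+b_j,\qquad0\leq j<m,\quad k\in\Z.
\end{equation}
When the grid is regular, Theorem \ref{grid} gives a rhombus tiling $T(t,b)$. Let $\T(t)$ be the family of all translates of these tilings. Then $\T(\tau)=\T_m$.

The even-indexed and the odd-indexed vectors $v_j$ each form a tight frame. Therefore
\begin{equation}\label{frame}
\sum_{j=0}^{m-1}\frac{\langle x,\alpha_j\rangle}{w_j}\,v_j=\beta_tx,\qquad\text{where }\beta_t=\frac m4\Bigl(1+\frac\tau t\Bigr)\geq1.
\end{equation}
Suppose that $t=p/q$, and let $\Lambda^*$ be the dual lattice of $\Lambda$. Translating $x$ by an element of $p\Lambda^*$ changes every $\langle x,\alpha_j\rangle/w_j$ by an integer. By (\ref{frame}), every member of $\T(p/q)$ is invariant under the lattice $\beta_tp\Lambda^*$, whose generators have length $O(q)$. In particular, $\T(p/q)$ contains only finitely many tilings up to translation.

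\begin{lemma}\label{patches}
There is a constant $c>0$ such that, for all sufficiently late continued fraction convergents $p/q$ of $\tau$, the families $\T(p/q)$ and $\T_m$ have the same $cq$-patches.
\end{lemma}

\begin{proof}
We first describe a patch by finitely many linear inequalities. For each triple of distinct indices, fix a nonzero vector $\nu\in\Z^m$, supported on that triple, such that $\sum_j\nu_j\alpha_j=0$. For $k\in\Z^m$, put
\[
L_{\nu,k}(t,b)=\sum_j\nu_j(w_jk_j+b_j).
\]
The grid (\ref{tgrid}) is regular exactly when all these numbers are nonzero.

A vector $h\in\Z^m$ is the height of a vertex exactly when the $m$ open strips
\[
w_jh_j+b_j<\langle x,\alpha_j\rangle<w_j(h_j+1)+b_j
\]
have a common point. By Helly's theorem, this happens exactly when every three of them do. Three strips meet exactly when the corresponding $L_{\nu,k}$ takes both signs as $k$ ranges over $h+\{0,1\}^m$. Hence, for an integer $N$, the set of heights in $[-N,N]^m$ is determined by the signs of the numbers $L_{\nu,k}(t,b)$ with $\|k\|_\infty\leq N+1$.

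Now let $\{t,t'\}=\{\tau,p/q\}$, in either order, and consider the $r$-patch at a vertex of $T(t,b)$. Translating the grid and relabelling its lines only translates the tiling. We may therefore assume that this vertex has height $0$ and that its component contains $x=0$.

The height $h$ of the component containing any point $x$ then satisfies $|h_j-\langle x,\alpha_j\rangle/w_j|<1$. By (\ref{frame}), the corresponding vertex $y$ satisfies $|y-\beta_tx|\leq m$. Since $|\alpha_j|/w_j\leq2$, we obtain
\begin{equation}\label{heights}
\|h\|_\infty\leq2(|y|+m)+1.
\end{equation}
Let $N=\lceil2(r+m)+2\rceil$. By (\ref{heights}), the heights in $[-N,N]^m$ determine the vertices in $B(0,r)$ and also their marks.

We look for $b'$ such that $L_{\nu,k}(t',b')$ has the same sign as $L_{\nu,k}(t,b)$ whenever $\|k\|_\infty\leq N+1$. This is a finite system of strict inequalities
\begin{equation}\label{system}
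\langle A_i,b'\rangle+P_i+Q_it'>0.
\end{equation}
Here the $A_i$ belong to a finite subset of $\Z^m\setminus\{0\}$ that depends only on $m$. The $P_i$ and $Q_i$ are integers, and $|Q_i|\leq C_1N$ with $C_1=C_1(m)$. The pair $(t,b)$ satisfies the same inequalities.

Suppose that (\ref{system}) has no solution. By Carver's transposition theorem \cite[Section 7.8]{Schrijver}, there is a nonzero vector $\lambda\geq0$ such that
\[
\sum_i\lambda_iA_i=0\qquad\text{and}\qquad\sum_i\lambda_i(P_i+Q_it')\leq0.
\]
We may take $\lambda$ on an extreme ray of the cone $\{\lambda\geq0:\sum_i\lambda_iA_i=0\}$. The vectors $A_i$ with $\lambda_i>0$ then form a minimal linearly dependent family. There are only finitely many such families. So we may scale $\lambda$ to have integer entries with sum at most $C_2=C_2(m)$.

Put $P=\sum_i\lambda_iP_i$ and $Q=\sum_i\lambda_iQ_i$. Summing the inequalities satisfied by $(t,b)$ with the weights $\lambda_i$ gives
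\[
P+Qt'\leq0<P+Qt,\qquad|Q|\leq C_1C_2N.
\]
Thus $Q\neq0$, and $-P/Q$ lies in the closed interval with endpoints $\tau$ and $p/q$. But a convergent $p/q$ is strictly closer to $\tau$ than any fraction with a smaller denominator. Hence $q\leq C_1C_2N$.

If $r=cq$ with $c$ small and $q$ large, then $C_1C_2N<q$, and so (\ref{system}) has a solution. The set of solutions is open, so we can choose $b'$ with a regular grid. The tilings $T(t,b)$ and $T(t',b')$ then have the same heights in $[-N,N]^m$, and in particular both have a vertex of height $0$. Translate the second grid so that the component of height $0$ contains the origin. This does not change its set of heights, and (\ref{heights}) then holds for it as well. Therefore the two tilings have the same $r$-patch at $0$.
\end{proof}

\begin{theorem}\label{rate}
Let $m\in\{4,6\}$, and let $K$ be a self-adjoint pattern kernel. There is a constant $C$ such that, for all convergents $p/q$ of $\tau$,
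\[
d_H\bigl(\sigma(H_{\T(p/q)}),\sigma(H_{\T_m})\bigr)\leq C/q.
\]
\end{theorem}

\begin{proof}
Every point of the plane is within distance $1$ of a vertex. By Lemma \ref{patches}, for large $q$ we have $\T(p/q)\prec_{cq-1,0}\T_m$ and $\T_m\prec_{cq-1,0}\T(p/q)$. Apply Theorem \ref{main} and (\ref{normal}). The finitely many remaining convergents are covered by (\ref{trivial}).
\end{proof}

In the $8$-fold case a single periodic tiling suffices.

\begin{corollary}\label{AB}
Let $m=4$, and define integers $p_k$ and $q_k$ by $p_k+q_k\sqrt2=(1+\sqrt2)^k$ for $k\geq1$. Let $T\in\T_4$ be an Ammann--Beenker tiling, and let $T_k$ be any member of $\T(p_k/q_k)$. Then $T_k$ is invariant under $(1+\sqrt2)^k\Z^2$. For every self-adjoint pattern kernel there is a constant $C$ such that
\[
d_H\bigl(\sigma(H_{T_k}),\sigma(H_T)\bigr)\leq C(1+\sqrt2)^{-k}.
\]
\end{corollary}

\begin{proof}
The fractions $p_k/q_k$ are the convergents of $\sqrt2$. For $t=p_k/q_k$ we have $\beta_tp_k=p_k+q_k\sqrt2$, and $\Lambda^*=\Z^2$. This gives the period lattice.

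For large $k$, every $cq_k$-patch of $T_k$ is legal, by Lemma \ref{patches}. By Theorem \ref{LR}, the tilings $T_k$ and $T$ therefore have the same patches of radius $cq_k/C_0$. Apply Theorem \ref{main} to the families of translates of $T_k$ and of $T$, and note that $q_k$ is comparable to $(1+\sqrt2)^k$.
\end{proof}

\section{The Remaining Symmetries}\label{others}

The deformation used in Section \ref{approx} has an analogue for every even $m$ \cite{BF2}. We now show that neither it nor any other construction gives periodic approximants when $m\notin\{4,6\}$. The local property that we use is Socolar's alternation condition \cite{Socolar}. Its effect on the average slope of a tiling is an instance of the subperiods of \cite{Levitov,BF1}.

A \emph{$j$-ribbon} in a rhombus tiling is a bi-infinite chain of tiles glued along edges parallel to $v_j$. Each of its two sides, suitably oriented, is a path whose steps are vectors $v_{j+a}$ with $0<a<m$. We call $a$ the \emph{type} of the step.

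\begin{lemma}\label{alternate}
Let $m\geq5$. There is a radius $r_0$ with the following property. If all $r_0$-patches of a rhombus tiling are legal, then on each of its ribbons
\begin{enumerate}
\item every type occurs with bounded gaps, and
\item the types $a$ and $m-a$ alternate, for $a=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a member of $\T_m$, a $j$-ribbon corresponds to a grid line perpendicular to $v_j$. The steps of type $a$ correspond to equally spaced crossing points on this line, with spacing $1/\sin(\pi a/m)$. The spacings for $a$ and $m-a$ are equal, and the grid is regular, so these two types alternate.

All the spacings lie between $1$ and $s=1/\sin(\pi/m)$. Fix an integer $\ell>(m-1)(s+1)$. Any $\ell$ consecutive crossing points span a segment of length greater than $s$, so they include every type.

The last property, and alternation within any $2\ell$ consecutive steps, can be checked on patches of radius $r_0=2\ell+2$. Together they imply (1) and (2).
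\end{proof}

\begin{theorem}\label{none}
Let $m\geq5$ and $m\neq6$. Then every periodic rhombus tiling has an $r_0$-patch that is not legal.
\end{theorem}

\begin{proof}
Suppose that $T$ is invariant under a lattice $\Gamma$ and that all of its $r_0$-patches are legal.

For $z\in\Gamma$ and $i\in\Z$, take an edge path from a vertex $x$ to $x+z$. Let $f_i(z)$ be the number of its steps equal to $v_i$ minus the number equal to $-v_i$. This count is zero around each tile, so it does not depend on the path. By periodicity it does not depend on $x$ either. Thus $f_i:\Gamma\to\Z$ is a homomorphism, and $f_{i+m}=-f_i$.

By Lemma \ref{alternate}(1), $T$ has a $j$-ribbon for every $j$. There are finitely many tiles modulo $\Gamma$, so some nonzero $z_j\in\Gamma$ translates this ribbon forward along itself. Let $n_a$ be the number of steps of type $a$ in one period. Then $f_j(z_j)=0$, $f_{j+a}(z_j)=n_a$, and $f_{j-a}(z_j)=-n_{m-a}$. Lemma \ref{alternate} gives
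\begin{equation}\label{zeros}
f_i(z_j)=0\iff i\equiv j\pmod m
\end{equation}
and
\begin{equation}\label{subperiod}
(f_{j+a}+f_{j-a})(z_j)=0\qquad\text{for }a=1,2.
\end{equation}

The group $\Gamma$ has rank two, and $f_j\neq0$ by (\ref{zeros}). Both $f_j$ and $f_{j+1}+f_{j-1}$ vanish at $z_j$. Hence $f_{j+1}+f_{j-1}=c_jf_j$ for some $c_j\in\Q$. It follows that
\[
f_{j+2}+f_{j-2}=c_{j+1}f_{j+1}+c_{j-1}f_{j-1}-2f_j.
\]
Evaluating at $z_j$ and using (\ref{zeros}) and (\ref{subperiod}), we find that $c_{j+1}=c_{j-1}$. Therefore
\[
f_{j+2}+f_{j-2}=\theta f_j\quad\text{for all }j,\qquad\text{where }\theta=c_0c_1-2\in\Q.
\]

The sequence $y_k=f_{2k}(z_0)$ is periodic. It satisfies $y_0=0$, $y_1\neq0$, and $y_{k+1}+y_{k-1}=\theta y_k$. Hence $\theta=\zeta+\zeta^{-1}$ for some root of unity $\zeta$. Since $\theta$ is rational, $\theta\in\{0,\pm1,\pm2\}$.

The least $k>0$ with $y_k=0$ is $2$ if $\theta=0$ and $3$ if $\theta=\pm1$. There is no such $k$ if $\theta=\pm2$. By (\ref{zeros}), however, this least $k$ equals $m/2$ if $m$ is even and $m$ if $m$ is odd. Under our hypothesis it is at least $4$, which is a contradiction.
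\end{proof}

\begin{corollary}\label{classification}
For $m\geq4$, the following are equivalent.
\begin{enumerate}
\item For every $r$, some periodic rhombus tiling has only legal $r$-patches.
\item There are finite sets $\Omega_k$ of periodic rhombus tilings such that $\sigma(H_{\Omega_k})$ converges to $\sigma(H_{\T_m})$ in the Hausdorff metric, for every self-adjoint pattern kernel.
\item $m=4$ or $m=6$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{patches} and Theorem \ref{rate}, (3) implies (1) and (2). By Theorem \ref{none}, (1) implies (3).

Suppose that (3) fails. Let $H_T$ be the adjacency operator of $T$ plus the potential that equals $2m+1$ at vertices whose $r_0$-patch is not legal, and $0$ at all other vertices. Every vertex has degree at most $2m$, so $\sigma(H_{\T_m})\subset[-2m,2m]$. By Theorem \ref{none}, $H_T$ has a diagonal entry equal to $2m+1$ for every periodic $T$. Hence $\max\sigma(H_T)\geq2m+1$, and (2) fails.
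\end{proof}

Table \ref{summary} collects the results of the last two sections.

\begin{table}[h]
\centering
\caption{Periodic Approximation of the $2m$-fold Families}\label{summary}
\begin{tabular}{p{0.9in}p{1.8in}p{1.8in}}
\hline
Family & Periodic approximants & Distance between the spectra\\
\hline
$m=4$ & one tiling of period $(1+\sqrt2)^k$ & $O\bigl((1+\sqrt2)^{-k}\bigr)$\\[5pt]
$m=6$ & finitely many tilings of period $O(q)$, for each convergent $p/q$ of $\sqrt3$ & $O(1/q)$\\[5pt]
$m=5$, $m\geq7$ & every periodic tiling has an illegal patch of radius $r_0$ & at least $1$ for one fixed Schr\"odinger operator\\
\hline
\end{tabular}
\end{table}

\end{document}
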